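\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks,breaklinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=2em,itemsep=3pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\numberwithin{equation}{section}
\title{One Failure Too Far:\\A Short Proof That Cheaper Effort Can Eliminate Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Why can a fall in the cost of client effort silence an expert? Lukyanov and Vlasova prove that it does so, for every discount factor, on an open family of economies with exponential income utility. I give a shorter, self-contained proof of their theorem at full strength. Choose a reputation threshold that one failure crosses when effort is cheap and does not cross when effort is costly. Exponential utility can make the career loss arbitrarily large below this threshold and arbitrarily small above it. Two one-line payoff bounds then settle the expert's choice in each economy. The argument needs no option-value operator, Jensen inequality, martingale property, or derivative of a posterior. It also applies to power utility and to a dismissal rule that is not concave.
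\end{abstract}
\clearpage

\section{Introduction}\label{sec:introduction}
A specialist who signs off on a project is later judged by its outcome. If the client hardly tries, a failure says little about the specialist. If the client works hard, the same failure is damaging. \citet[Theorem~4.5]{lv}, henceforth LV, show that this effect can be decisive in an infinite-horizon model. When effort becomes cheaper, every project is worth more, and yet an expert who used to approve projects may never approve one again. How much dynamic analysis does this conclusion require?

This paper shows that it requires very little. The proof in LV first rewrites the Bellman equation as a fixed-point problem for an option value and relates the resulting index to the actual gain from advice. It bounds the option value using concavity and the martingale property of beliefs. It differentiates the failure posterior in effort and in the prior. Finally, it estimates the Jensen loss from evaluation in each economy and fits the career weight between the two estimates.

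I work directly with the expert's payoff, written as project surplus minus a nonnegative career loss. Failure leaves a lower reputation when effort is cheap, so some threshold $m$ separates the two failure posteriors. Let the loss at reputation $\pi$ be $\exp[\rho(m-\pi)]$, with $\rho$ large. With cheap effort, a single period spent below $m$ costs more than all future projects could yield, and the expert stays silent. With costly effort, approving one project and then stopping keeps reputation above $m$ and earns a positive payoff, which is never worth postponing.

This is the whole dynamic argument. Neither the option value nor the Jensen loss appears, and a factorization replaces the calculus. The theorem follows from Lemmas~\ref{lem:tests} and~\ref{lem:failure}, each proved in a few lines, and one limit. No result of LV is assumed.

\subsection{Related literature}\label{sec:literature}
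The model, the theorem, and the fixed-effort benchmark are due to LV, whose proof is the only earlier one I know. I keep three of their ideas: permanent silence is the natural point of comparison, exponential utility magnifies the gap between the two failure posteriors, and openness should be read from strict sufficient inequalities. The contribution here is the pair of direct payoff bounds, the threshold normalization that makes them bind in opposite directions, and the factorization of the failure odds.

The other ingredients are classical. That a safe, uninformative action remains optimal once it is optimal is the stopping property of one-armed bandits \citep{bjk,bf}. That extreme risk aversion ranks lotteries by their worst outcomes is familiar from the discussion of maximin in \citet{arrow}. The threshold $m$ plays the role of the disaster level in \citet{roy}.

The underlying aversion to being evaluated goes back to the career-risk model of \citet{hr}. \citet{kls} show that more informative tests can attract fewer participants when agents have private information. \citet{ll} study interruptions of advice when workers inherit practical knowledge, measuring the cost of evaluation by posterior variance. These papers concern different models, and I use none of their results.

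Section~\ref{sec:model} sets out the model. Section~\ref{sec:tests} gives one test for release and one for withholding. Section~\ref{sec:costs} proves the theorem, and Section~\ref{sec:discussion} discusses the scope of the argument. The appendix verifies the description of beliefs and matches the notation to that of LV.

\section{The model}\label{sec:model}
\subsection{Certificates, effort, and reputation}
An expert meets a new client at each date $t=0,1,\ldots$. Nobody observes the expert's permanent ability $\theta\in\{L,H\}$. The reputation $\pi_t$ is the probability of $H$ at the start of date $t$. Each client has a project whose state $\omega_t\in\{0,1\}$ is an independent fair coin toss. The expert privately sees an assessment $s_t\in\{0,1\}$ that equals $\omega_t$ with probability $q_\theta$, independently across dates given $\theta$, where $\frac12<q_L<q_H<1$.

When $s_t=1$, the expert holds a certificate and may release or withhold it. When $s_t=0$, the expert must be silent. Only a released certificate allows the client to implement the project, an event denoted $x_t=1$. An implementing client privately chooses effort $e_t\in[0,1]$, succeeds ($y_t=1$) with probability $\omega_te_t$, and receives $y_t-\kappa-\zeta e_t^2/2$. Here $\kappa>0$ and $\zeta>q_H$. Releases, implementation decisions, and outcomes are public, and there is no other evidence about ability.

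A certificate arrives with probability $1/2$ under either ability. Hence the expert and the public share the belief $\pi_t$, and only outcomes move it (Appendix~\ref{app:beliefs}). Put $d=q_H-q_L$ and $p=p(\pi)=q_L+d\pi$. A certified project succeeds with probability $ep$, so the client's optimal effort and expected surplus are
\begin{equation}\label{eq:client}
e(\pi)=\frac{p(\pi)}{\zeta},\qquad g(\pi)=\frac{p(\pi)^2}{2\zeta}-\kappa<1.
\end{equation}
Call $\pi$ \emph{eligible} if $g(\pi)\geq0$. The client implements exactly at eligible beliefs. At other beliefs a release has no effect, and I treat it as silence. Under effort $e$, success and failure lead to the posteriors
\begin{equation}\label{eq:posteriors}
\phi^+(\pi)=\frac{\pi q_H}{p}\geq\pi,\qquad
\phi^-(\pi)=\frac{\pi(1-eq_H)}{1-ep}\leq\pi.
\end{equation}

\subsection{Career income as a loss}
The expert maximizes
\begin{equation}\label{eq:objective}
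\E\sum_{t\geq0}\delta^t\left\{\beta r(\pi_t)
+\alpha x_t\left[y_t-\kappa-\zeta e_t^2/2\right]\right\},
\end{equation}
where $\alpha,\beta>0$ and $\delta\in(0,1)$. The career payoff $r:[0,1]\to\mathbb R$ is nondecreasing. Adding a constant if necessary, assume $r\leq1$. The theorem concerns $r_\rho(\pi)=1-\exp(-\rho\pi)$ with $\rho>0$. This payoff arises from a wage $w(\pi)=w_L+\Delta w\,\pi$, with $w_L,\Delta w>0$, and constant absolute risk aversion $\rho/\Delta w$.

Define the career weight and the \emph{career loss} by
\[
\chi=\frac{\delta\beta}{(1-\delta)\alpha},\qquad
\ell(\pi)=\chi\,[1-r(\pi)].
\]
Every $\chi>0$ corresponds to some ratio $\beta/\alpha$. In \eqref{eq:objective}, drop the sunk term $\beta r(\pi_0)$, divide by $\alpha$, and subtract the constant $\chi$. The objective becomes
\begin{equation}\label{eq:loss}
\E\sum_{t\geq0}\delta^t\left\{x_tg(\pi_t)-(1-\delta)\ell(\pi_{t+1})\right\}.
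\end{equation}
The loss $\ell$ is nonnegative and nonincreasing. Section~\ref{sec:tests} uses nothing else about it.

\section{Advice and the cost of one failure}\label{sec:tests}
Suppose the expert holds a certificate at an eligible belief $\pi$. Let $R(\pi)$ and $S(\pi)$ be the highest values of \eqref{eq:loss} among plans that begin with release and with silence, respectively. The expert \emph{strictly releases} if $R(\pi)>S(\pi)$ and \emph{strictly withholds} if $R(\pi)<S(\pi)$. As in LV, ties go to release.

After silence the belief is still $\pi$, and a new certificate arrives with probability $1/2$. Thus
\begin{equation}\label{eq:recursion}
S=-(1-\delta)\ell+\delta\left[\tfrac12S+\tfrac12\max\{R,S\}\right].
\end{equation}
The bracket is at least $S$, and it equals $S$ when $S\geq R$. Therefore
\begin{equation}\label{eq:silence}
S(\pi)\geq-\ell(\pi),\quad\text{with equality whenever }S(\pi)\geq R(\pi).
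\end{equation}
In words, permanent silence is worth $-\ell(\pi)$, and if waiting once is optimal, so is waiting forever.

\begin{lemma}\label{lem:tests}
At an eligible belief $\pi$, the expert
\begin{enumerate}
\item strictly releases if $\ell(\phi^-(\pi))<g(\pi)$;
\item strictly withholds if $(1-\delta)(1-q_H)\,\ell(\phi^-(\pi))>\ell(\pi)+1/(1-\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Releasing once and never again keeps reputation at or above $\phi^-(\pi)$, so
\[
R(\pi)\geq g(\pi)-\ell(\phi^-(\pi))>0.
\]
If $S(\pi)\geq R(\pi)$, then \eqref{eq:silence} gives $S(\pi)=-\ell(\pi)\leq0<R(\pi)$, a contradiction.

(ii) In \eqref{eq:loss}, bound every $x_tg(\pi_t)$ by one. Discard every loss except the first-period loss after a failure, an event of probability $1-ep\geq1-q_H$. This gives
\[
R(\pi)\leq\frac1{1-\delta}-(1-\delta)(1-q_H)\,\ell(\phi^-(\pi))<-\ell(\pi)\leq S(\pi).\qedhere
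\]
\end{proof}

\section{Effort costs and the supply of advice}\label{sec:costs}
Economies 1 and 2 differ only in the effort cost $\zeta_i$. Assume
\begin{equation}\label{eq:primitives}
q_H<\zeta_1<\zeta_2,\qquad
\frac{q_L^2}{2\zeta_1}<\kappa<\frac{q_H^2}{2\zeta_2}.
\end{equation}
These are the restrictions in LV; their additional inequality $\zeta_2/\zeta_1<(q_H/q_L)^2$ follows from \eqref{eq:primitives}. With optimal effort, the surplus $g_2$ is strictly increasing and vanishes at a unique $\pi_{I,2}\in(0,1)$. Also $g_1>g_2$.

\subsection{The benchmark with frozen effort}
The theorem overturns the following order, which is Corollary~4.2(ii) of LV. I include a proof so that the comparison is self-contained.

\begin{proposition}\label{prop:frozen}
Impose the same Borel effort rule $\bar e:[0,1]\to[0,1]$ on both economies, so that surplus is $p\bar e-\zeta_i\bar e^2/2-\kappa$. If the expert releases at $\pi$ in economy 2, then the expert releases at $\pi$ in economy 1.
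\end{proposition}
\begin{proof}
The posteriors coincide, and surplus is weakly larger in economy 1. Any plan for economy 2 can thus be copied in economy 1 with no loss of payoff. Property \eqref{eq:silence} holds under any effort rule, so $R_1\geq R_2\geq S_2\geq-\ell$ at $\pi$. Withholding in economy 1 would require $R_1<S_1=-\ell$.
\end{proof}

\subsection{Reputation after failure}
From now on, effort is optimal.

\begin{lemma}\label{lem:failure}
The posterior $\phi^-(\pi)$ is increasing in $\pi\in[0,1]$. For $\pi\in(0,1)$, it is strictly increasing in $\zeta$.
\end{lemma}
\begin{proof}
The endpoints $0$ and $1$ are fixed. In the interior, $e=p/\zeta$ gives
\[
\frac{\phi^-}{1-\phi^-}
=\frac{\pi}{1-\pi}\cdot\frac{\zeta-pq_H}{\zeta-pq_L}
=\frac{\pi}{\zeta-pq_L}\left(dq_H+\frac{\zeta-q_H^2}{1-\pi}\right),
\]
where the last step substitutes $p=q_H-d(1-\pi)$ in the numerator. The middle expression increases strictly in $\zeta$ because $\zeta>pq_H>pq_L$. The last is a product of two positive factors, each increasing in $\pi$.
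\end{proof}

\subsection{The reversal}
\begin{theorem}[Lukyanov and Vlasova]\label{thm:reversal}
Let $\delta\in(0,1)$, let \eqref{eq:primitives} hold, and let $\pi_0\in(\pi_{I,2},1)$. There are finite $\rho,\chi>0$ and $b\in(\pi_{I,2},\pi_0)$ such that, with payoff $r_\rho$ and career weight $\chi$ in both economies:
\begin{enumerate}
\item in economy 1, the expert starting from $\pi_0$ strictly withholds forever;
\item in economy 2, the expert strictly releases at every $\pi\in[b,1]$.
\end{enumerate}
Both conclusions hold throughout an open neighborhood of $(q_L,q_H,\zeta_1,\zeta_2,\kappa,\delta,\rho,\chi,\pi_0)$. In particular, optimal effort reverses the order in Proposition~\ref{prop:frozen} at $\pi_0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:failure}, we can choose $m$ with
\[
\phi_1^-(\pi_0)<m<\phi_2^-(\pi_0)\leq\pi_0.
\]
Set $\chi=\exp(\rho m)$, so that $\ell(\pi)=\exp[\rho(m-\pi)]$. As $\rho\to\infty$, the loss tends to infinity below $m$ and to zero above $m$. Since $g_1(\pi_0)>g_2(\pi_0)>0$, we can fix $\rho$ so large that
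\begin{align}
(1-\delta)(1-q_H)\,\ell(\phi_1^-(\pi_0))&>\ell(\pi_0)+\frac1{1-\delta},\label{eq:withhold}\\
\ell(\phi_2^-(b))&<g_2(b)\label{eq:release}
\end{align}
both hold with $b=\pi_0$. By continuity, \eqref{eq:release} also holds for some $b<\pi_0$, which we now fix. It forces $g_2(b)>0$, so $b>\pi_{I,2}$.

By \eqref{eq:withhold} and Lemma~\ref{lem:tests}(ii), economy 1 strictly withholds at $\pi_0$. The belief then stays at $\pi_0$, so it does so at every date. In \eqref{eq:release}, the left side decreases in $b$ by Lemma~\ref{lem:failure}, and the right side increases. The inequality therefore holds at every point of $[b,1]$, and Lemma~\ref{lem:tests}(i) gives strict release there in economy 2.

Beyond the strict parameter restrictions of the model, these deductions use only $b<\pi_0<1$, \eqref{eq:withhold}, and \eqref{eq:release}. With $b$ fixed and $\ell(\pi)=\chi\exp(-\rho\pi)$, these are strict inequalities between continuous functions of the listed parameters, so they hold on an open neighborhood. Finally, at $\pi_0$ the expert releases in economy 2 but not in economy 1, which Proposition~\ref{prop:frozen} excludes under frozen effort.
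\end{proof}

Because $\rho$ and $\chi$ depend continuously on $\alpha$, $\beta$, $\delta$, the wage slope, and absolute risk aversion, the family is open in those primitives as well.

\medskip
\noindent\textbf{Economic mechanism.} The construction approximates a dismissal rule. Suppose that $r(\pi)=\mathbf 1\{\pi\geq m\}$, so the expert loses the job if reputation falls below $m$. Then \eqref{eq:withhold} holds as soon as $\chi>1/[(1-\delta)^2(1-q_H)]$, and \eqref{eq:release} holds for any $b\in(\pi_{I,2},\pi_0)$ with $\phi_2^-(b)\geq m$. A costly-effort client gives the expert enough of an excuse to survive one failure. A cheap-effort client does not. The same reversal thus occurs with a payoff that is neither concave nor continuous.

\section{Discussion and conclusion}\label{sec:discussion}
The reversal depends on where one failure leaves the expert. It can be established without knowing anything about optimal behavior after that failure. The exponential form matters only because it is continuous and makes the loss large below $m$ and small above it. Power utility does the same. With $r(\pi)=1-w(\pi)^{-\gamma}$ and $\chi=w(m)^\gamma$, the loss is $[w(m)/w(\pi)]^\gamma$, and the proof applies unchanged as $\gamma\to\infty$.

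The shorter argument has a price in its constants. Lemma~\ref{lem:tests}(ii) counts only one period of career loss, so it asks for $\ell(\phi^-)$ of order $(1-\delta)^{-2}$ as $\delta\to1$. By using concavity, LV need only order $(1-\delta)^{-1}$. Their estimates are therefore better for finding moderate parameter values. The theorem asserts the existence of an open family for each $\delta$ and is unaffected. Their further results on learning, outside reports, and cutoff policies are not reproved here.

\appendix
\section{Beliefs and the expert's decision problem}\label{app:beliefs}
\noindent\textbf{Common beliefs.} Fix any strategies. Given $\theta$, the probability of a finite history of assessments, messages, implementation decisions, and outcomes is a product of three kinds of factors. Each assessment contributes $1/2$. Each choice contributes a probability that does not involve $\theta$, since no player observes it. Each implemented project contributes $eq_\theta$ or $1-eq_\theta$, where $e$ is the client's mean effort given the public history; here we use that implementation requires $s_t=1$ and that $\Pr(\omega_t=1\mid s_t=1,\theta)=q_\theta$.

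Only factors of the third kind depend on $\theta$, and they are functions of the public history. The expert and the public therefore have the same likelihood ratio, which changes only with outcomes and gives \eqref{eq:posteriors}. The calculation covers completely mixed strategies. In the limit, an unexpected release also leaves the belief unchanged. This is the belief system for which LV state their theorem.

\medskip
\noindent\textbf{Optimality.} Given \eqref{eq:client} and \eqref{eq:posteriors}, the expert faces a Markov decision problem with state $(\pi,s)$. I use the following standard fact \citep{blackwell}. In a discounted problem with a Borel state space, finitely many actions, bounded Borel rewards, and Borel transitions, the optimal value is the unique bounded Borel solution of the Bellman equation, and a stationary rule that attains the maximum in that equation is optimal. This justifies \eqref{eq:recursion} and the comparison of $R$ with $S$.

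\medskip
\noindent\textbf{Notation in LV.} Let $V$ be the optimal value of \eqref{eq:objective} before the assessment, and let $\mathcal MV$ be its expectation after an implemented project. Then
\[
S=\delta V/\alpha-\chi,\qquad R=g+\delta\mathcal MV/\alpha-\chi.
\]
Thus $R-S$ is the release gain that LV call $D_\lambda$, and $R+\ell$ is their index $A_\lambda$. By \eqref{eq:recursion},
\[
R+\ell=(R-S)+\frac{\delta}{2(1-\delta)}\max\{R-S,0\},
\]
so the two have the same sign. Strict release and strict withholding therefore mean the same thing in both papers.

\end{document}
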